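\documentclass[12pt]{article}
\usepackage{mathrsfs,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sym}{\operatorname{sym}}
\begin{document}
\title{On sparsity of positive-definite automorphic forms: a proof by compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \cite{jung}, Jung extends a theorem of Baker and Montgomery on Fekete polynomials by showing that, under two axioms on the local statistics of a family of automorphic forms, its positive-definite members have density zero. We give a short proof that involves no approximation of $L$-functions in the critical strip. Positive-definiteness passes to the line $\re(s)=2$, where it is a closed condition on a compact space of Euler products. A random Euler product almost surely violates this condition, because it is not log-convex near $s=1/2$. We then recover all of Jung's applications, to holomorphic cusp forms, symmetric powers, class group characters and elliptic curves.
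\end{abstract}

\section{Introduction}
Write $\Lambda(s,\pi)=L(s,\pi_\infty)L(s,\pi)$ for the completed $L$-function of a self-dual cuspidal automorphic form $\pi$ on $GL_m/\mathbb{Q}$. One calls $\pi$ \textit{positive-definite} when $t\mapsto\Lambda(\frac12+it,\pi)$ is a positive-definite function on $\mathbb{R}$. For $\pi=\mathbf{1}$ the poles are first removed by a polynomial factor. Including the usual power of the conductor in $\Lambda$ would not change the notion. Positive-definiteness rules out real zeros of $\Lambda(s,\pi)$, which makes it natural to ask how often it occurs; see Sarnak's letter \cite{sarnak}.

Jung \cite{jung} showed that it is rare within a family, and the purpose of this paper is to give a simpler proof. As in \cite{jung}, a \textit{family} is a pair $(\mathscr{F},\mathscr{N})$ with the following properties.
\begin{itemize}
\item The members of $\mathscr{F}$ are self-dual cuspidal automorphic forms on one group $GL_m/\mathbb{Q}$.
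\item The function $\mathscr{N}:\mathscr{F}\to\mathbb{N}$ has finite sublevel sets $S(X)=\{\pi:\mathscr{N}(\pi)<X\}$.
\item The members are tempered at infinity and share one gamma factor $\gamma(s)$. Thus $\gamma(s)$ has neither poles nor zeros in $\re(s)>0$.
\end{itemize}
A property holds for \textit{almost all} $\pi$ if the proportion of $S(X)$ having it tends to $1$. The family is \textit{statistically balanced and fluctuating} if it obeys Jung's axioms (A) and (B), which we recall in Definition \ref{axioms}. The main result is the following.

\begin{theorem}[{\cite[Lemma 1.1]{jung}}]\label{main}
In a statistically balanced and fluctuating family, almost all members fail to be positive-definite.
\end{theorem}

The case of real Dirichlet characters is due to Baker and Montgomery \cite{bm}. They found the underlying obstruction, the oscillation of $L'/L$ just to the right of $1/2$, and reached it with zero-density estimates. Jung replaces those estimates by a mean-square analysis of the inverse Mellin transform of a truncated Euler product. Both proofs cut the primes into blocks on many scales, count sign changes among the blocks, and apply a rule of signs for Laplace transforms. For Rademacher random multiplicative functions, positivity is played against the Euler product in \cite{ahz,kalmynin,ax}. The closest of these to our argument is that of Angelo and Xu \cite{ax}, who contradict a monotonicity property on the real axis by a multidimensional central limit theorem.

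Our proof has three steps.
\begin{enumerate}
\item Positive-definiteness moves from $\re(s)=1/2$ to $\re(s)=2$. There it defines a \emph{closed} set $\mathcal{P}$ in a compact space of Euler products. So it suffices to show that the limiting random Euler product almost surely avoids $\mathcal{P}$.
\item The random Euler product is holomorphic in $\re(s)>1/2$. If it lies in $\mathcal{P}$, positive-definiteness moves back to the left and makes $\Lambda'/\Lambda$ nondecreasing on $(1/2,2]$.
\item Almost surely, $\Lambda'/\Lambda$ is unbounded above near $1/2$.
\end{enumerate}
The family and its random model are thus compared only where the Euler product converges absolutely. There is no truncation, no Mellin inversion, no estimate in vertical strips, no decomposition into scales and no counting of sign changes. The proof gives no rate of decay.

Our contribution is this passage to the limit through the line $\re(s)=2$. The tools are known. Lemma \ref{shift} is the classical theorem of L\'evy and Raikov on analytic characteristic functions \cite[Chapter 7]{lukacs}, a relative of Landau's theorem on Dirichlet series with nonnegative coefficients. Lemma \ref{osc} follows Aymone's use of the central limit theorem and the zero-one law for random Dirichlet series \cite{aymone}. We prove both in full. For the history of random Euler products as models of families, see \cite{gs}.

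We also reprove the applications \cite[Theorems 1.2--1.4]{jung}.

\begin{theorem}\label{forms}
Fix an even weight $k\geq2$. In each of the following families, almost all members fail to be positive-definite:
\begin{enumerate}
\item the holomorphic newforms $f$ of weight $k$, trivial character and squarefree level $q$, ordered by $q$;
\item the weight one cusp forms attached to class group characters of imaginary quadratic fields of discriminant $-D$, ordered by $D$;
\item for fixed $m\geq3$, the lifts $\sym^{m-1}f$ of the forms in the first family, ordered by $q$.
\end{enumerate}
\end{theorem}
\paragraph{Note} The third family appears in \cite{jung} for $m=3,4,5$. The larger range comes only from the automorphy theorem of Newton and Thorne \cite{nt}.

\begin{theorem}\label{allcurves}
Order the elliptic curves $E/\mathbb{Q}$ by naive height. Then $L(s,E)$ fails to be positive-definite for almost all $E$.
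\end{theorem}

\begin{theorem}\label{pencil}
Let $a,b\in\mathbb{Q}[t]$ be such that $E(t):y^2=x^3-a(t)x+b(t)$ has non-constant $j$-invariant, and order the reduced fractions $t=u/v$ by $\max\{|u|,|v|\}$. Then $L(s,E(t))$ fails to be positive-definite for almost all $t$.
\end{theorem}

\section{Preliminaries}
\subsection{Distribution of $\pi_p$}
Write
\[
L(s,\pi)=\prod_p\prod_{j=1}^m\big(1-\alpha_j(\pi_p)p^{-s}\big)^{-1},\qquad
\lambda_\pi(p)=\sum_{j=1}^m\alpha_j(\pi_p).
\]
By self-duality, $\lambda_\pi(p)$ is real. We use two standard facts: $\Lambda(s,\pi)$ is entire for $\pi\neq\mathbf{1}$ \cite{gj}, and $|\alpha_j(\pi_p)|\leq\sqrt p$ for all $j$ and $p$ \cite{js,rs}. We do not assume the Ramanujan bound for individual forms.

\begin{definition}\label{axioms}
Jung's axioms concern a form $\pi$ drawn uniformly from $S(X)$, as $X\to\infty$.
\begin{itemize}
\item[\rm(A)] Over any finite set $T$ of primes, the tuples $(\alpha_1(\pi_p),\dots,\alpha_m(\pi_p))$, taken up to order, have a joint limit law $\prod_{p\in T}\mu_p$. Here $\mu_p$ is a permutation invariant probability measure on the closed unit polydisc.
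\item[\rm(B)] The limiting mean of $\lambda_\pi(p)$ is $\ll p^{-1/2}$, and that of $\lambda_\pi(p)^2$ is $\gg1$.
\end{itemize}
\end{definition}

Let $\Omega$ be the space of all complex arrays $\omega=(\alpha_j(p))$, indexed by $1\leq j\leq m$ and primes $p$, with $|\alpha_j(p)|\leq\sqrt p$. In the product topology it is compact and metrizable, and $\lambda(p)=\sum_j\alpha_j(p)$ is a continuous function on it. Listing the local parameters of $\pi$ in any order gives a point $\omega_\pi\in\Omega$. The next definition isolates what we need from the axioms.

\begin{definition}\label{adm}
A probability measure $\mu$ on $\Omega$ is \emph{admissible} if, almost surely, $|\alpha_j(p)|\leq1$ for all $j$ and $p$, and if there are independent real random variables $x_p$ on $(\Omega,\mu)$, indexed by the primes above some $p_0$, such that
\[
\lambda(p)-x_p\ll p^{-1/2},\qquad \EE x_p\ll p^{-1/2},\qquad \EE x_p^2\gg1 .
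\]
The first bound is required almost surely, and the implied constants depend only on $\mu$.
\end{definition}
We will take $x_p=\lambda(p)$ everywhere except in Section \ref{newforms}.

\subsection{Probabilistic theory}
Besides Bochner's theorem and L\'evy's continuity theorem, we use three textbook results \cite{kallenberg}.
\begin{itemize}
\item Any sequence of probability measures on a compact metric space has a subsequence $\nu_n$ converging weakly to a probability measure $\mu$. Then $\limsup\nu_n(K)\leq\mu(K)$ for each closed set $K$.
\item A series of independent variables with mean zero and summable variances converges almost surely.
\item A tail event of an independent sequence has probability $0$ or $1$.
\end{itemize}

\section{Passage to the line $\re(s)=2$}
\subsection{Moving the line}
\begin{lemma}\label{shift}
Let $F\not\equiv0$ be holomorphic in the strip $|\re(s)-c|<R$, and suppose that $t\mapsto F(c+it)$ is positive-definite. Then $t\mapsto F(\sigma+it)$ is positive-definite for every $\sigma\in(c-R,c+R)$. On this interval $F$ is positive and $F'/F$ is nondecreasing.
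\end{lemma}
\begin{proof}
By Bochner's theorem, $F(c+it)=\int e^{itu}\,d\rho(u)$ for a finite positive measure $\rho\neq0$ on $\mathbb{R}$. Take central differences of order $2n$ at $t=0$. Fatou's lemma gives
\[
F^{(2n)}(c)=\lim_{h\to0}\int\Big(\frac{2\sin(hu/2)}{h}\Big)^{2n}d\rho(u)\geq\int u^{2n}\,d\rho(u).
\]
The Taylor series of $F$ at $c$ has radius of convergence at least $R$. Hence, for $0<x<R$,
\[
\int\cosh(xu)\,d\rho(u)\leq\sum_{n\geq0}\frac{F^{(2n)}(c)}{(2n)!}x^{2n}<\infty .
\]
So $\int e^{(s-c)u}\,d\rho(u)$ is holomorphic in the strip, and it equals $F(s)$ by the identity theorem. Thus $F(\sigma+it)$ is the Fourier transform of the positive measure $e^{(\sigma-c)u}d\rho(u)$. In particular $F(\sigma)>0$, and $F'(\sigma)^2\leq F(\sigma)F''(\sigma)$ by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{A closed set}
For $\omega\in\Omega$ and $\re(s)>3/2$, put
\[
\Lambda(s,\omega)=\gamma(s)\prod_p\prod_{j=1}^m\big(1-\alpha_j(p)p^{-s}\big)^{-1},
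\]
and define
\[
\mathcal{P}=\{\omega\in\Omega:\ t\mapsto\Lambda(2+it,\omega)\text{ is positive-definite}\}.
\]
\begin{lemma}\label{closed}
The set $\mathcal{P}$ is closed, and it contains $\omega_\pi$ for every positive-definite $\pi\in\mathscr{F}$.
\end{lemma}
\begin{proof}
On $\re(s)=2$ we have $|\alpha_j(p)p^{-s}|\leq p^{-3/2}$, so the product converges uniformly and is continuous in $\omega$. The set $\mathcal{P}$ is defined by the inequalities
\[
\sum_{a,b=1}^n z_a\overline{z_b}\,\Lambda\big(2+i(t_a-t_b),\omega\big)\geq0
\qquad(n\geq1,\ z_a\in\mathbb{C},\ t_a\in\mathbb{R}),
\]
and each of them is a closed condition on $\omega$.

If $\pi\neq\mathbf{1}$ is positive-definite, Lemma \ref{shift} with $c=1/2$ and $R=2$ gives $\omega_\pi\in\mathcal{P}$. For $\pi=\mathbf{1}$ the conclusion holds directly, since in $\re(s)>1$ the function $\Lambda(s,\mathbf{1})$ is the Mellin transform of a positive theta series.
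\end{proof}

\section{Sparsity of the positive-definite forms}
\subsection{Oscillation of a random Dirichlet series}
\begin{lemma}\label{osc}
Let $Z_p$ be independent, uniformly bounded real random variables indexed by the primes. Suppose that $\EE Z_p=0$ for all $p$ and that $\EE Z_p^2\gg1$ for large $p$. Then, almost surely, $G(s)=\sum_pZ_pp^{-s}$ converges in $\re(s)>1/2$ and
\[
\limsup_{\epsilon\to0^+}\ \epsilon\,G'(\tfrac12+\epsilon)=+\infty .
\]
\end{lemma}
\begin{proof}
At each point $s=1/2+1/n$ the variances of the terms are summable, so almost surely the series converges at all these points. Being a Dirichlet series, it is then holomorphic in $\re(s)>1/2$ and may be differentiated termwise. With $\epsilon=1/n$, put
\[
Y_n=\epsilon\,G'(\tfrac12+\epsilon)=\sum_pY_{n,p},\qquad
Y_{n,p}=-\frac{\epsilon Z_p\log p}{p^{1/2+\epsilon}} .
\]
We have $Y_{n,p}\ll\epsilon$ uniformly in $p$. The double pole of $(\zeta'/\zeta)'$ at $1$ gives $\sum_p(\log p)^2p^{-1-2\epsilon}\sim(2\epsilon)^{-2}$, so $v_n=\sum_p\EE Y_{n,p}^2\asymp1$. For fixed real $t$, Taylor's formula now yields
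\[
\EE\,e^{itY_n/\sqrt{v_n}}
=\prod_p\exp\Big(\Big(-\frac{t^2}{2}+O(\epsilon)\Big)\frac{\EE Y_{n,p}^2}{v_n}\Big)
\longrightarrow e^{-t^2/2}.
\]
Thus $Y_n/\sqrt{v_n}$ tends in law to a standard Gaussian. For every $M>0$ it follows that
\[
\PP\big(\limsup_nY_n\geq M\big)\geq\limsup_n\PP(Y_n>M)>0 .
\]
The event on the left is a tail event, because $Y_{n,p}\to0$ for each fixed $p$. So it has probability $1$, and we let $M\to\infty$ through the integers.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\begin{proposition}\label{null}
Let $\nu_X$ be probability measures on $\Omega$, all of whose weak limit points as $X\to\infty$ are admissible. Then $\nu_X(\mathcal{P})\to0$.
\end{proposition}
\begin{proof}
Since $\Omega$ is compact and $\mathcal{P}$ is closed, it suffices to prove that $\mu(\mathcal{P})=0$ for every admissible $\mu$. Put $Z_p=x_p-\EE x_p$ for $p>p_0$, and $Z_p=0$ for $p\leq p_0$. Lemma \ref{osc} applies to these variables, and $\lambda(p)-Z_p\ll p^{-1/2}$.

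Fix $\omega$ for which the conclusion of Lemma \ref{osc} and the almost sure bounds of Definition \ref{adm} hold. We show that $\omega\notin\mathcal{P}$. Expanding the logarithm of the Euler product gives $\Lambda(s,\omega)=\gamma(s)e^{G(s)+H(s)}$, where
\[
H(s)=\sum_p\frac{\lambda(p)-Z_p}{p^s}+\sum_p\sum_{n\geq2}\sum_{j=1}^m\frac{\alpha_j(p)^n}{np^{ns}} .
\]
This series converges absolutely in $\re(s)>1/2$, and for $0<\epsilon\leq1$,
\[
H'(\tfrac12+\epsilon)\ll\sum_p\frac{\log p}{p^{1+\epsilon}}\ll\frac1\epsilon .
\]
Hence $\Lambda(s,\omega)$ continues holomorphically and without zeros to $\re(s)>1/2$, and
\begin{equation}\label{logder}
\epsilon\,\frac{\Lambda'}{\Lambda}(\tfrac12+\epsilon,\omega)=\epsilon\,G'(\tfrac12+\epsilon)+O(1).
\end{equation}
Suppose that $\omega\in\mathcal{P}$. By Lemma \ref{shift} with $c=2$ and $R=3/2$, the left side of \eqref{logder} is at most $\epsilon\,\frac{\Lambda'}{\Lambda}(2,\omega)$. So $\epsilon\,G'(\frac12+\epsilon)$ is bounded above as $\epsilon\to0^+$, contrary to the choice of $\omega$.
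\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\nu_X$ be the law of $\omega_\pi$ for $\pi$ uniform in $S(X)$, and let $\mu$ be a limit point. By (A), under $\mu$ we have $\max_j|\alpha_j(p)|\leq1$ almost surely, and the variables $x_p=\lambda(p)$ are independent. They are real, and by continuity their first two moments are the limits in (B). Thus $\mu$ is admissible. By Lemma \ref{closed}, the proportion of positive-definite forms in $S(X)$ is at most $\nu_X(\mathcal{P})$, which tends to $0$.
\end{proof}

\section{Result I}
This section proves Theorem \ref{forms}. Here and in Section \ref{curves} we apply Proposition \ref{null} to a convenient way of sampling the family, and compare with the counting measure afterwards. This spares us the computation of exact local densities.

In every case the gamma factor is fixed, and each sampled point has $|\alpha_j(p)|\leq1$. This bound is Deligne's theorem for newforms, Hasse's theorem for elliptic curves, and trivial for class group characters. It passes to weak limits, so only the conditions on $x_p$ need checking.

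\subsection{Holomorphic modular forms and symmetric powers}\label{newforms}
Put $r=m-1\geq1$, so that $r=1$ gives the first family. For squarefree $q$, let $\mathscr{F}(k,q)$ be the set of newforms of weight $k$, level $q$ and trivial character, with normalized Hecke eigenvalues $\lambda_f(n)$. Such a form has no complex multiplication, so $\sym^rf$ is a self-dual cuspidal automorphic form; see \cite{ks} for $r\leq4$ and \cite{nt} in general. For $p\nmid q$ its local parameters have sum $\lambda_f(p^r)$ and product $1$. For $p\mid q$ they are $\pm p^{-r/2},0,\dots,0$. The continuous function
\[
x_p=\lambda(p)\prod_{j=1}^m\alpha_j(p)
\]
therefore takes the value $\lambda_f(p^r)$ if $p\nmid q$, and $0$ if $p\mid q$. In both cases $|\lambda(p)-x_p|\leq p^{-1/2}$, and this bound passes to weak limits.

We use the trace formula in the following form \cite[Proposition 2.13]{ils}; see also \cite{serre}. For fixed $n$, as $q\to\infty$ through squarefree integers prime to $n$,
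\begin{equation}\label{trace}
\sum_{f\in\mathscr{F}(k,q)}\lambda_f(n)=\frac{k-1}{12}\,\varphi(q)\big(g(n)+o(1)\big),
\end{equation}
where $g(n)=n^{-1/2}$ if $n$ is a square and $g(n)=0$ otherwise.

Choose a squarefree $q<X$ uniformly, omitting the finitely many levels with no newforms. Then choose $f\in\mathscr{F}(k,q)$ uniformly, and let $\nu_X$ be the law of $\omega_{\sym^rf}$. Fix a finite set $T$ of primes. By the squarefree sieve, the events $p\nmid q$ for $p\in T$ are asymptotically independent, with probabilities $p/(p+1)$.

Condition on the set $T'=\{p\in T:p\nmid q\}$. For $p\in T'$, the eigenvalue $\lambda_f(p^e)$ is a fixed polynomial of degree $e$ in $\lambda_f(p)\in[-2,2]$. So \eqref{trace} determines all limiting joint moments of the $\lambda_f(p)$, $p\in T'$. Since $g$ is multiplicative, these variables are asymptotically independent, each with a law depending only on $p$. It follows that the $x_p$ are independent under any limit point of $\nu_X$. Using $\lambda_f(p^r)^2=\sum_{j=0}^r\lambda_f(p^{2j})$, we find
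\[
\EE x_p=\frac{p}{p+1}\,g(p^r)\ll p^{-1/2},\qquad
\EE x_p^2=\frac{p}{p+1}\sum_{j=0}^rp^{-j}\geq1 .
\]

Let $\delta(q)$ be the proportion of $f\in\mathscr{F}(k,q)$ for which $\sym^rf$ is positive-definite. Proposition \ref{null} and Lemma \ref{closed} give $\sum_{q<X}\delta(q)=o(X)$. By \eqref{trace} with $n=1$, we have $|\mathscr{F}(k,q)|\asymp\varphi(q)$ for large $q$. Hence $S(X)$ has $o(X^2)$ positive-definite members, while $|S(X)|\gg X^2$.

\paragraph{Remark} We have counted the lifts by $f$, but distinct $f$ have distinct lifts. Suppose that $\sym^rf=\sym^rf'$, and let $\alpha^{\pm1}$ and $\beta^{\pm1}$ be the parameters of $f$ and $f'$ at a prime dividing neither level. Taking ratios of parameters of the lift gives $\beta^2=\alpha^{2i}$ and $\alpha^2=\beta^{2j}$ for some integers $|i|,|j|\leq r$. So either $\lambda_f(p)^2=\lambda_{f'}(p)^2$, or $\alpha$ is a root of unity of bounded order. The second case has density zero by the Sato--Tate theorem \cite{bght}. Finally, newforms of squarefree level and trivial character whose squared eigenvalues agree at a density one set of primes are equal \cite{ram}.

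\subsection{Dihedral forms}
Let $-D$ run over the negative fundamental discriminants, and let $h_D$ be the class number. Each class group character $\psi$ has an $L$-function of degree two over $\mathbb{Q}$, and so gives a point $\omega_\psi\in\Omega$. The cusp forms correspond to the pairs $\{\psi,\overline\psi\}$ with $\psi^2\neq1$. By genus theory there are $h_D/2+O(D^{1/4})$ of them.

Choose $D<X$ uniformly, then choose $\psi$ uniformly among all $h_D$ characters, and let $\nu_X$ be the law of $\omega_\psi$. By the squarefree sieve, the splitting types of finitely many fixed odd primes are asymptotically independent. The limiting probabilities and the values of $\lambda(p)$ are as follows, where $\mathfrak{p}$ is a prime above $p$:
\[
\begin{array}{c|ccc}
&\text{split}&\text{inert}&\text{ramified}\\ \hline
\text{probability}&p/(2p+2)&p/(2p+2)&1/(p+1)\\
\lambda(p)&2\re\psi(\mathfrak{p})&0&\psi(\mathfrak{p})=\pm1
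\end{array}
\]
Condition on the splitting types. Consider a product $\prod\psi(\mathfrak{p})^{e_p}$ over the non-inert primes in our finite set, with $e_p\in\mathbb{Z}$ for split $p$ and $e_p\in\{0,1\}$ for ramified $p$, not all zero. Since $\psi(\mathfrak{p})^{-1}=\psi(\overline{\mathfrak{p}})$, the product equals $\psi(\mathfrak{a})$ for an integral ideal $\mathfrak{a}$ of norm $\prod p^{|e_p|}$ that is not generated by a rational integer. All other integers of the field have norm at least $D/4$. So for large $D$ the ideal $\mathfrak{a}$ is not principal, and $\psi(\mathfrak{a})$ has mean zero.

By Weyl's criterion, the $\psi(\mathfrak{p})$ become independent and uniform, on the unit circle for split $p$ and on $\{\pm1\}$ for ramified $p$. Hence the $\lambda(p)$, for odd $p$, are independent under any limit point of $\nu_X$, with mean $0$ and second moment $1$. Let $\delta(D)$ be the proportion of $\psi$ with $\omega_\psi\in\mathcal{P}$. Proposition \ref{null} gives $\sum_{D<X}\delta(D)=o(X)$.

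To return to the counting measure, we use $h_D\asymp\sqrt D\,L(1,\chi_{-D})$ and the bound
\[
\sum_{D<X}L(1,\chi_{-D})^z\ll X\qquad(z=2,\ z=-1)
\]
from \cite[Theorem 2 and the remark following it]{gs}. The case $z=2$ bounds the number of positive-definite members of $S(X)$ by
\[
\sum_{D<X}h_D\,\delta(D)\leq\Big(\sum_{D<X}h_D^2\Big)^{1/2}\Big(\sum_{D<X}\delta(D)\Big)^{1/2}=o(X^{3/2}).
\]
The case $z=-1$ and the Cauchy--Schwarz inequality give $\sum_{X/2<D<X}L(1,\chi_{-D})\gg X$, whence $|S(X)|\gg X^{3/2}$. This lower bound also holds if one keeps only odd $D$, as is done in \cite[\S5.2]{jung}. The proof of Theorem \ref{forms} is complete.

\section{Result II}\label{curves}
It remains to prove Theorems \ref{allcurves} and \ref{pencil}. Elliptic curves over $\mathbb{Q}$ are modular \cite{bcdt}, so Lemma \ref{closed} applies to them. We first establish independence for both families at once. Definition \ref{adm} allows us to ignore the primes $2$ and $3$.

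Let $p\geq5$, and let $y^2=x^3-Ax+B$ be an elliptic curve over $\mathbb{Q}_p$. Replace $(A,B)$ by $(p^{4e}A,p^{6e}B)$, where $e$ is the least integer making both entries integral. The equation is then minimal, and for every reduction type
\[
\lambda(p)=\ell_p(A,B):=-\frac1{\sqrt p}\sum_{x\in\mathbb{F}_p}\Big(\frac{x^3-Ax+B}{p}\Big)\in[-2,2].
\]
In particular, $\lambda(p)$ is a locally constant function of the original pair $(A,B)$.

In both families, $A$ and $B$ will be rational functions of a point $(u,v)\in\mathbb{Z}^2$, drawn uniformly from a box whose sides tend to infinity with $X$. This defines $\nu_X$. We discard the points where the curve is undefined or singular. They lie in the zero set of a nonzero polynomial, which has density zero in $\mathbb{Z}^2$ and measure zero in $\mathbb{Z}_p^2$. By the Chinese remainder theorem, $(u,v)$ equidistributes in $\prod_{p\in T}\mathbb{Z}_p^2$ for each finite $T$. Each $\lambda(p)$ is an almost everywhere continuous function of the component at $p$. So under any limit point of $\nu_X$ the $\lambda(p)$, $p\geq5$, are independent, and their moments are integrals over $\mathbb{Z}_p^2$.

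\subsection{Two-parameter family of elliptic curves}
Take $(A,B)=(u,v)$ in the box $\max\{4|u|^3,27v^2\}<X$. Outside a subset of $\mathbb{Z}_p^2$ of measure $p^{-10}$, we have $\lambda(p)=\ell_p(u,v)$. For uniform $(u,v)\in\mathbb{F}_p^2$, the $p$ values $x^3-ux+v$ are uniform and pairwise independent. Thus $\ell_p$ has mean $0$ and second moment $1-1/p$, and
\[
\EE\lambda(p)\ll p^{-10},\qquad\EE\lambda(p)^2=1+O(1/p).
\]
By Proposition \ref{null}, the pairs giving a positive-definite $L$-function have density zero. The curves of naive height less than $X$ correspond bijectively to the nonsingular pairs in the box for which no prime has both $p^4\mid u$ and $p^6\mid v$. These pairs have density $1/\zeta(10)>0$, and Theorem \ref{allcurves} follows.

\subsection{One-parameter family of elliptic curves}
Take $(A,B)=(a(u/v),b(u/v))$ in the box $|u|<X$, $0<v<X$, and put $\Delta=4a^3-27b^2$. Let $p$ be large. For $t\in\mathbb{F}_p$ with $\Delta(t)\neq0$, write $\ell_p(a(t),b(t))=2\cos\theta_t$. Because the $j$-invariant is non-constant, Michel's bound \cite[Proposition 1.1]{michel} gives
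\[
\sum_{t\in\mathbb{F}_p,\ \Delta(t)\neq0}\frac{\sin((n+1)\theta_t)}{\sin\theta_t}\ll_{a,b}n\sqrt p\qquad(n\geq1).
\]
For each such $t$, the pairs in $\mathbb{Z}_p^2$ with $p\nmid v$ and $u/v\equiv t\pmod p$ have measure $(p-1)/p^2$, and $\lambda(p)=2\cos\theta_t$ on them. The remaining pairs have total measure $O(1/p)$. The cases $n=1$ and $n=2$ therefore give
\[
\EE\lambda(p)\ll p^{-1/2},\qquad\EE\lambda(p)^2=1+O(p^{-1/2}).
\]
By Proposition \ref{null}, only $o(X^2)$ pairs give a positive-definite $L$-function. There are $\gg X^2$ reduced fractions $u/v$ in the box, and Theorem \ref{pencil} follows.

\paragraph{Remark} Both theorems remain true if equal $L$-functions are counted once, as Jung observes for Theorem \ref{allcurves}. Indeed, the multiplicities are bounded: curves with the same $L$-function are isogenous by Faltings's theorem, an isogeny class over $\mathbb{Q}$ has at most eight members \cite{kenku}, and $t\mapsto j(E(t))$ has fibres of bounded size.

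\end{document}
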